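# The lossy common information of Gaussian vectors at every distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalambous and van Schuppen computed Wyner's lossy common information of two Gaussian vectors in canonical form at small distortions. We determine it at all distortions, for every nonsingular covariance and any number of vectors. The answer is a convex log-determinant program, which we solve explicitly in their model. We also find the largest box of distortions on which the lossy common information equals Wyner's common information. The proofs rest on a new converse and a new covering lemma for the Gaussian Gray–Wyner network. These also give its exact second-order asymptotics, previously known only for two scalar sources.

## 1. Setting and previous work

Let $Y=(Y_1,\dots,Y_L)\sim N(0,\Sigma)$, where $L\ge2$, $Y_i\in\mathbb R^{p_i}$, $p=\sum p_i$ and $\Sigma\succ0$. Fix $\Delta\in(0,\infty)^L$. We write $A_{ij}$ for the blocks of a $p\times p$ matrix and $|A|$ for its determinant. For symmetric $A$, the matrices $A\vee\theta$ and $A\wedge\theta$ are obtained by applying $\max(\cdot,\theta)$ and $\min(\cdot,\theta)$ to the eigenvalues. Logarithms are natural, and inequalities between vectors are coordinatewise.

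In the Gray–Wyner network [1], the encoder sees a $p\times n$ matrix $\mathbf Y$ whose columns are independent copies of $Y$. It produces messages $m_i\in\{1,\dots,M_i\}$ for $0\le i\le L$. Decoder $i\ge1$ computes $\hat{\mathbf Y}_i$ from $(m_0,m_i)$ and incurs distortion $\delta_i=\|\mathbf Y_i-\hat{\mathbf Y}_i\|_F^2/n$. The code *succeeds* if $\delta_i\le\Delta_i$ for all $i$. The region $\mathcal R$ consists of all $R=(R_0,\dots,R_L)$ for which some sequence of codes has $\limsup\frac1n\log M_i\le R_i$ and $\limsup\mathbb E\delta_i\le\Delta_i$.

Let $R_Y(\Delta)$ be the joint rate-distortion function. The **lossy common information** [4, 5] is
$$C(\Delta)=\min\{R_0:\ R\in\mathcal R,\ R_0+\dots+R_L=R_Y(\Delta)\}.$$
Wyner's common information $C_W$ [2, 5] is the infimum of $I(Y;W)$ over all $W$ given which $Y_1,\dots,Y_L$ are independent.

The best previous results known to us are the following.

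* **Two vectors at small distortion.** Suppose
$$\Sigma=\begin{pmatrix}I&D\\D&I\end{pmatrix},\qquad D=\operatorname{diag}(d_1,\dots,d_m),\quad 1>d_1\ge\dots\ge d_m>0.\tag{1}$$
The main theorem of Charalambous and van Schuppen [3] is that $C(\Delta)=C_W=\frac12\sum_j\log\frac{1+d_j}{1-d_j}$ when $\Delta_1,\Delta_2\le m(1-d_1)$. For $C_W$ itself see also [6, 7, 8].
* **Two scalars.** Viswanatha, Akyol and Rose [4] and Xu, Liu and Chen [5] computed $C(\Delta)$. The region $\mathcal R$ was studied in [8, 9] and given explicitly by Yu [10].
* **General sources.** Under regularity conditions, $C(\Delta)=C_W$ on some box at the origin [5]. The conditions for equality are raised as a problem in [4].
* **The region for two vectors.** Stylianou, Charalambous and van Schuppen [11] state that Gaussian auxiliary variables suffice, and leave the resulting optimizations open. The function $R_Y$ is studied in [12].
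* **Second order.** For two scalars and positive common rate, Zhou and Yu [14] found the exact second-order region, using a converse of Liu, Courtade, Cuff and Verdú [13]. See also Cao [15].

## 2. Results

### Lossy common information

The Gaussian maximum-entropy bound, applied to the error covariance of a conditional mean, gives two standard formulas:
$$R_Y(\Delta)=\tfrac12\log\frac{|\Sigma|}{|E|},\qquad C_W=\tfrac12\log\frac{|\Sigma|}{|A^*|}.$$
Here $E$ maximizes the determinant subject to $0\prec E\preceq\Sigma$ and $\operatorname{tr}E_{ii}\le\Delta_i$. The matrix $A^*$ maximizes it over block-diagonal $A$ with $0\prec A\preceq\Sigma$. Both are unique by strict concavity of $\log\det$.

Slater's condition holds, so $E$ is characterized among feasible matrices by the existence of $T=\bigoplus_i t_iI_{p_i}\succeq0$ and $N\succeq0$ with
$$E^{-1}=T+N,\qquad N(\Sigma-E)=0,\qquad t_i(\Delta_i-\operatorname{tr}E_{ii})=0.\tag{2}$$
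After whitening $\Sigma$, the second equation says that $N$ is supported on the eigenspace of $E$ with eigenvalue 1. Hence feasibility and (2) together are equivalent to
$$E=\Sigma^{1/2}\big(\Sigma^{1/2}T\Sigma^{1/2}\vee1\big)^{-1}\Sigma^{1/2},\qquad \operatorname{tr}E_{ii}\le\Delta_i\ \text{ with equality if }t_i>0.\tag{3}$$
Fix any solution $t$ and put $J=\{i:t_i>0\}$. Let $\mathcal B$ be the compact convex set of symmetric matrices $B$ such that
$$0\preceq B\preceq\Sigma-E,\qquad B_{ij}=0\ \ (i,j\in J,\ i\ne j),\qquad \operatorname{tr}(E+B)_{jj}\le\Delta_j\ \ (j\notin J).$$
When all $t_i>0$, these are just the block-diagonal matrices between $0$ and $\Sigma-E$.

**Theorem 1 (all distortions).** For every $L$, $\Sigma\succ0$ and $\Delta$,
$$C(\Delta)=\min_{B\in\mathcal B}\ \frac12\log\frac{|\Sigma|}{|E+B|}.$$
Moreover, the points of $\mathcal R$ with sum rate $R_Y(\Delta)$ are exactly
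$$R_0=\tfrac12\log\frac{|\Sigma|}{|E+B|},\qquad R_i=\tfrac12\log|I+t_iB_{ii}|\quad(i\ge1),\qquad B\in\mathcal B.\tag{4}$$

For the next theorem, assume that no $Y_i$ is independent of the rest of $Y$. Regard $\mathbb R^{p_i}$ as a subspace of $\mathbb R^p$. Let $\mathcal P_i$ be the span of the eigenvectors of $\Sigma$ that lie in $\mathbb R^{p_i}$, and let $\mathcal Q_i\neq0$ be its orthogonal complement in $\mathbb R^{p_i}$. Let $\mu_i$ be the least eigenvalue of $A^*_{ii}$ on $\mathcal Q_i$, and put
$$\Delta_i^*=\operatorname{tr}(A^*_{ii}\wedge\mu_i).$$
For generic $\Sigma$ we have $\mathcal P_i=0$, and then $\Delta^*_i=p_i\lambda_{\min}(A^*_{ii})$.

**Theorem 2 (the maximal box).** If $\Delta\le\Delta^*$, then $C(\Delta)=C_W$. Otherwise $C(\Delta')>C_W$ for some $0<\Delta'\le\Delta$.

For $L=2$ the threshold is explicit. With $\rho=\Sigma_{11}^{-1/2}\Sigma_{12}\Sigma_{22}^{-1/2}$,
$$A^*_{11}=\Sigma_{11}^{1/2}\big(I-(\rho\rho^\top)^{1/2}\big)\Sigma_{11}^{1/2},\qquad A^*_{22}=\Sigma_{22}^{1/2}\big(I-(\rho^\top\rho)^{1/2}\big)\Sigma_{22}^{1/2}.\tag{5}$$
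In model (1) this gives $\Delta_i^*=m(1-d_1)$, so the box of [3] is maximal. The general case does not reduce to (1), because passing to canonical coordinates changes the distortion measure.

**Theorem 3 (explicit solution of model (1)).** By symmetry assume $\Delta_1\le\Delta_2$. If $\Delta_1\ge m$, then $C(\Delta)=0$. Otherwise put $\bar\Delta=m-(1-\Delta_1/m)\sum_jd_j^2$.

(a) If $\Delta_2\ge\bar\Delta$, then
$$C(\Delta)=-\tfrac12\sum_j\log x_j,\qquad x_j=\min\{1,\max\{\Delta_1/m,\ \eta/d_j^2\}\},$$
where $\eta$ is the largest number in $(0,1]$ with $\sum_jd_j^2(1-x_j)\ge m-\Delta_2$.

(b) If $\Delta_2<\bar\Delta$, then $t_1,t_2>0$. Put
$$\lambda_j^\pm=\tfrac12\Big(t_1+t_2\pm\sqrt{(t_1-t_2)^2+4t_1t_2d_j^2}\Big),\qquad a_j=\max\{1-d_j,\ 1/t_1,\ 1/t_2\}.$$
Then
$$C(\Delta)=\frac12\sum_{j:\lambda_j^->1}\log\frac{(1-d_j^2)(1-a_j)}{a_j(1-a_j-d_j^2)}+\frac12\sum_{j:\lambda_j^-\le1}\log^+\lambda_j^+ .$$

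In particular, if $\Delta_1=\Delta_2<m$, then
$$C(\Delta)=\frac12\sum_j\log^+\frac{1+d_j}{\max\{1-d_j,\theta\}},\quad\text{where }\sum_j\big[\min(\theta,1+d_j)+\min(\theta,1-d_j)\big]=2\Delta_1.$$

### Coding theorems

For $S\succ0$ and $i\ge1$ define
$$r_0(S)=\tfrac12\log\frac{|\Sigma|}{|S|},\qquad r_i(S)=\min\Big\{\tfrac12\log\frac{|S_{ii}|}{|D_i|}:\ 0\prec D_i\preceq S_{ii},\ \operatorname{tr}D_i\le\Delta_i\Big\}.$$
The minimum is given by reverse water-filling. If $\operatorname{tr}S_{ii}<\Delta_i$, the minimizer is $S_{ii}$. Otherwise it is $S_{ii}\wedge\tau_i$, where $\tau_i$ is the least number with $\operatorname{tr}(S_{ii}\wedge\tau_i)=\Delta_i$. In that case put $F_i=S_{ii}\vee\tau_i$. Then
$$r_i(S)=\tfrac12\log|F_i/\tau_i|,\qquad \operatorname{tr}(F_i^{-1}S_{ii})=\Delta_i/\tau_i,\qquad \Delta_i/p_i\le\tau_i\le\lambda_{\max}(S_{ii}).\tag{6}$$

**Theorem 4 (region and strong converse).** With $r=(r_0,\dots,r_L)$,
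$$\mathcal R=\{R:\ R\ge r(S)\text{ for some }0\prec S\preceq\Sigma\}.$$
At rates outside $\mathcal R$, the success probability tends to zero exponentially in $n$.

Now fix $R_1,\dots,R_L\ge0$. Let $S$ minimize $r_0$ subject to $0\prec S\preceq\Sigma$ and $r_i(S)\le R_i$ for $i\ge1$. A minimizer exists because small multiples of $I$ are feasible and the sublevel sets are compact. Put $R_0=r_0(S)$ and
$$\mathcal I=\{i\ge1:\ r_i(S)=R_i,\ \operatorname{tr}S_{ii}\ge\Delta_i\}.$$
For $\alpha\in[0,\infty)^L$ supported on $\mathcal I$, define
$$G_\alpha=\bigoplus_i\alpha_iF_i^{-1},\qquad \Lambda_\alpha=S^{-1}-G_\alpha,\qquad\Gamma_\alpha=\Sigma^{-1}-\Lambda_\alpha,$$
where the blocks of $G_\alpha$ outside $\mathcal I$ are zero. The set of multipliers is
$$\mathcal A=\{\alpha:\ \Lambda_\alpha\succeq0,\ \Lambda_\alpha(\Sigma-S)=0\}.$$
For $\alpha\in\mathcal A$ we have
$$\Gamma_\alpha\Sigma=I-\Lambda_\alpha S=G_\alpha S.\tag{7}$$

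Let $\hat\Sigma=\mathbf Y\mathbf Y^\top/n$. Then $Z_n=\sqrt n(\hat\Sigma-\Sigma)$ converges in law to $Z=\Sigma^{1/2}(\Xi+\Xi^\top)\Sigma^{1/2}/\sqrt2$, where $\Xi$ has independent standard normal entries.

**Theorem 5 (second order).** Let $\ell\in\mathbb R^{L+1}$, with $\ell_i>0$ whenever $R_i=0$. Let $\pi_n$ be the supremum of the success probability over codes with $\log M_i\le nR_i+\sqrt n\,\ell_i$ for $0\le i\le L$. Then
$$\lim_{n\to\infty}\pi_n=\mathbb P\Big(\tfrac12\operatorname{tr}(\Gamma_\alpha Z)\le\ell_0+\sum_{i\ge1}\alpha_i\ell_i\ \text{ for all }\alpha\in\mathcal A\Big).$$
If $R_0>0$ and $S_{ii}\ne\Sigma_{ii}$ for all $i\in\mathcal I$, then $\mathcal A$ is a single point. With $\Phi$ the standard normal distribution function, the limit is then
$$\Phi\Big(\frac{\ell_0+\sum_{i\geq1}\alpha_i\ell_i}{\sqrt V}\Big),\qquad V=\tfrac12\operatorname{tr}\big[(G_\alpha S)^2\big].$$

For two scalars with $R_0>0$, the matrix $G_\alpha S$ has an eigenvalue 1 and trace $\alpha_1+\alpha_2$. So $V=\frac12(1+(\alpha_1+\alpha_2-1)^2)$, which is the dispersion found in [14].

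**What is new.** Theorem 1 removes the restrictions in [3] on the distortions, the covariance and the number of sources. Theorem 2 gives the sharp threshold for the property proved there, and Theorem 3 completes the solution of that paper's model. Theorem 5 extends [14] to all dimensions and all $L$. It also covers corner points and zero common rate, where the limit need not be a normal distribution function. For $L=2$, the description of $\mathcal R$ in Theorem 4 is the one stated in [11], and we do not claim it as new. Our proof does not use it.

In Sections 3 and 4, the objects $R,S,\mathcal I,\mathcal A$ are as above.

## 3. A perturbation lemma

**Lemma 6.** Let $Z'$ be symmetric and $\ell\in\mathbb R^{L+1}$. Suppose that
$$\tfrac12\operatorname{tr}(\Gamma_\alpha Z')<\ell_0+\sum_{i\ge1}\alpha_i\ell_i\quad\text{for every }\alpha\in\mathcal A.$$
Then there are a symmetric $X$ and $\eta>0$ such that, for all small $s>0$, the matrices $S_s=S+sX$ and $\Sigma_s=\Sigma+sZ'$ satisfy $0\prec S_s\preceq\Sigma_s$ and
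$$\tfrac12\log\frac{|\Sigma_s|}{|S_s|}\le R_0+s(\ell_0-\eta),\qquad r_i(S_s)\le\max\{0,\ R_i+s(\ell_i-\eta)\}\quad(i\ge1).$$
In particular, $\mathcal A\ne\emptyset$.

*Proof.* We first show that for $i\in\mathcal I$ and any symmetric $X$,
$$r_i(S+sX)\le\max\{0,\ R_i+\tfrac s2\operatorname{tr}(F_i^{-1}X_{ii})+o(s)\}.\tag{8}$$

Suppose $R_i=0$. Then $\operatorname{tr}S_{ii}=\Delta_i$ and $F_i=\lambda_{\max}(S_{ii})I$. If $\operatorname{tr}X_{ii}\le0$, the left side of (8) is zero. Otherwise choose $D_i$ by lowering the top eigenvalue of $(S+sX)_{ii}$ by $s\operatorname{tr}X_{ii}$. This gives (8).

Suppose $R_i>0$. The eigenvalues of $(S+sX)_{ii}$ are $\lambda_k+sx_k+o(s)$, where the $x_k$ are the diagonal entries of $X_{ii}$ in a suitable eigenbasis of $S_{ii}$. Give each mode with $\lambda_k\le\tau_i$ a distortion equal to its perturbed eigenvalue. Divide the remaining distortion equally among the other modes, of which there is at least one. For small $s$ this is feasible, and its rate is
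$$R_i+\frac s2\Big(\sum_{\lambda_k>\tau_i}\frac{x_k}{\lambda_k}+\sum_{\lambda_k\le\tau_i}\frac{x_k}{\tau_i}\Big)+o(s).$$
This proves (8).

Let the columns of $P$ be a basis of $\ker(\Sigma-S)$. We claim that some $X$ satisfies
$$\tfrac12\operatorname{tr}(\Sigma^{-1}Z'-S^{-1}X)<\ell_0,\qquad \tfrac12\operatorname{tr}(F_i^{-1}X_{ii})<\ell_i\ \ (i\in\mathcal I),\qquad P^\top(X-Z')P\prec0.\tag{9}$$
The last condition is omitted if the kernel is zero.

If no $X$ does, an affine subspace misses an open convex cone. Separation gives $\alpha_0\ge0$, $\alpha_i\ge0$ for $i\in\mathcal I$, and $\Lambda=P\Omega P^\top\succeq0$, not all zero, such that for every $X$,
$$\alpha_0\big[\tfrac12\operatorname{tr}(\Sigma^{-1}Z'-S^{-1}X)-\ell_0\big]+\tfrac12\operatorname{tr}(G_\alpha X)-\sum_{i\in\mathcal I}\alpha_i\ell_i+\tfrac12\operatorname{tr}\big(\Lambda(X-Z')\big)\ge0.$$
The part linear in $X$ must vanish, so $\alpha_0S^{-1}=G_\alpha+\Lambda$. If $\alpha_0=0$, all the multipliers vanish. So we may take $\alpha_0=1$, and then $\alpha\in\mathcal A$. Putting $X=0$ contradicts the hypothesis. This proves the claim.

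Take $X$ satisfying (9). The last condition and a Schur complement give $\Sigma_s-S_s\succ0$ for small $s$. The first condition gives the bound for index 0, and (8) gives the bounds for $i\in\mathcal I$. For other $i\geq1$, either $r_i(S)<R_i$ or $\operatorname{tr}S_{ii}<\Delta_i$, so continuity suffices.

Finally, if $\mathcal A$ were empty, we could take $Z'=0$ and $\ell=0$. This would contradict the minimality of $r_0(S)$. ∎

## 4. A converse at every blocklength

We use the geometric Brascamp–Lieb inequality of Ball and Barthe ([16]; see also [17, §2]) in its Gaussian form.

> Let $\xi$ be a standard Gaussian vector. Let $c_j>0$, and let $Q_j$ be matrices with $Q_jQ_j^\top=I$ and $\sum_jc_jQ_j^\top Q_j\preceq I$. Then, for measurable $f_j\ge0$,
> $$\mathbb E\prod_jf_j(Q_j\xi)^{c_j}\le\prod_j\big(\mathbb Ef_j(Q_j\xi)\big)^{c_j}.$$

The usual statement has Lebesgue measure and $\sum c_jQ_j^\top Q_j=I$. To obtain the form above, add rank-one terms with $f_j=1$ and multiply each function by the standard Gaussian density.

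The use of Brascamp–Lieb inequalities in Gray–Wyner converses goes back to [13]. For vectors there is an extra difficulty: a private message may leave some directions undescribed, so the Shannon lower bound is not tight. The next lemma handles these directions. It is a form of the regularized inequality of Bennett, Carbery, Christ and Tao [17, §8], and we give a short direct proof.

For $i\in\mathcal I$ and $u\in\mathbb R^{p_i\times n}$, let
$$k_{i,u}(x)=\exp\Big\{nR_i+\tfrac12\operatorname{tr}(x^\top F_i^{-1}x)-\frac{\|x-u\|_F^2}{2\tau_i}\Big\}.$$
By (6), this is the density of $N(u,\tau_iI)$ with respect to $N(0,F_i)^{\otimes n}$.

**Lemma 7.** Let $\alpha\in\mathcal A$, and let each $g_i$ be a finite convex combination of functions $k_{i,u}$. If $\mathbf X$ has independent $N(0,S)$ columns, then
$$\mathbb E\prod_{i\in\mathcal I}g_i(\mathbf X_i)^{\alpha_i}\le1.$$

*Proof.* We have $\alpha_ix_i^\top F_i^{-1}x_i\le x^\top S^{-1}x$ for all $x\in\mathbb R^p$. Minimizing over the other blocks of $x$ gives $\alpha_iF_i^{-1}\preceq S_{ii}^{-1}$. The matrices $F_i$ and $S_{ii}$ agree on a top eigenvector of $S_{ii}$, so $\alpha_i\le1$.

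Put $H_i=(F_i-S_{ii})^{1/2}$. Then $(F_i^{-1}-\tau_i^{-1}I)H_i=0$, so $\log k_{i,u}(x+H_iz)$ is affine in $z$. By Cauchy–Schwarz,
$$g_i(x)\le g_i(x+H_iz)^{1/2}\,g_i(x-H_iz)^{1/2}.\tag{10}$$

Take independent standard Gaussian matrices $\xi_0\in\mathbb R^{p\times n}$ and $\xi_i\in\mathbb R^{p_i\times n}$. Write $\mathbf X=S^{1/2}\xi_0$, and define
$$Q_{i,\pm}\xi=F_i^{-1/2}(\mathbf X_i\pm H_i\xi_i).$$
Each $Q_{i,\pm}\xi$ is standard Gaussian. In the following sum the cross terms cancel:
$$\sum_{i,\pm}\frac{\alpha_i}2\|Q_{i,\pm}\xi\|_F^2=\operatorname{tr}(\mathbf X^\top G_\alpha\mathbf X)+\sum_i\alpha_i\|F_i^{-1/2}H_i\xi_i\|_F^2\le\|\xi_0\|_F^2+\sum_i\|\xi_i\|_F^2.$$
The inequality uses $G_\alpha\preceq S^{-1}$, $\alpha_i\le1$ and $H_i^2\preceq F_i$.

Apply (10) with $z=\xi_i$, and then the Brascamp–Lieb inequality with exponents $\alpha_i/2$. Since $\mathbb Eg_i(\mathbf X_i\pm H_i\xi_i)=1$, the lemma follows. ∎

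**Proposition 8.** For every code and every $\alpha\in\mathcal A$, with $\alpha_0=1$,
$$\mathbb E\exp\Big\{\frac n2\operatorname{tr}\big(\Gamma_\alpha(\hat\Sigma-\Sigma)\big)-\sum_{i\in\mathcal I}\frac{n\alpha_i}{2\tau_i}(\delta_i-\Delta_i)\Big\}\le\prod_{i=0}^L\big(M_ie^{-nR_i}\big)^{\alpha_i}.\tag{11}$$

*Proof.* Let $g_{i,m}$ be the average of $k_{i,u}$ over the $M_i$ outputs $u$ of decoder $i$ when the common message is $m$. If $\mathbf Y$ is encoded with common message $m$, then by (6),
$$g_{i,m}(\mathbf Y_i)\ge\frac{e^{nR_i}}{M_i}\exp\Big\{\frac n2\operatorname{tr}\big(F_i^{-1}(\hat\Sigma-S)_{ii}\big)-\frac n{2\tau_i}(\delta_i-\Delta_i)\Big\}.$$
The density of $N(0,S)^{\otimes n}$ with respect to $N(0,\Sigma)^{\otimes n}$ is
$$w=\exp\big\{nR_0+\tfrac n2\operatorname{tr}\big((\Sigma^{-1}-S^{-1})\hat\Sigma\big)\big\}.$$
Lemma 7 gives $\mathbb E\big[w\sum_m\prod_ig_{i,m}(\mathbf Y_i)^{\alpha_i}\big]\le M_0$. Keep only the term for the transmitted $m$ and insert the lower bound above. The trace terms combine to $\frac n2\operatorname{tr}(\Gamma_\alpha\hat\Sigma-G_\alpha S)$, and (7) gives (11). ∎

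## 5. A covering lemma

Zhou and Yu [14] cover shells of sequences with a given $2\times2$ empirical covariance. We work in any dimension with the convex bodies
$$\mathcal K(K)=\{y\in\mathbb R^{p\times n}:\ yy^\top\preceq nK\}.$$

**Lemma 9.** For each $p$ and $\sigma\in(0,1]$ there are $c,n_0$ with the following property. If $n\ge n_0$ and $0\prec\sigma K\preceq S\preceq K$, then $\mathcal K(K)$ is covered by at most $n^c(|K|/|S|)^{n/2}$ translates of $\mathcal K(S)$.

*Proof.* Rescale by $\sqrt n$, so that $\mathcal K(S)=\{y:\|S^{-1/2}y\|\le1\}$ in the operator norm. By simultaneous diagonalization, assume that $K=I$ and $S$ is diagonal. Put $\kappa=1+3/(n\sigma)$.

First let $S=\operatorname{diag}(s,1,\dots,1)$ and $b=\sqrt{1-s}$. We claim that, for large $n$, at most $n^{p+2}s^{-n/2}$ translates of $\kappa\mathcal K(S)$ cover $\mathcal K(I)$. If $b<1/n$, then $s^{-1/2}\le\kappa$ and one translate suffices.

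Otherwise let $\omega$ be uniform on the unit sphere of $\mathbb R^{n+p}$. Let $\omega'$ consist of its first $n$ coordinates, and put $u=be_1\omega'^\top$. Fix $y\in\mathcal K(I)$. The matrix $\bar y=(y,\ (I-yy^\top)^{1/2})$ has orthonormal rows. Hence $a=\bar y\omega$ has density proportional to $(1-|a|^2)^{(n-2)/2}$ on the unit ball of $\mathbb R^p$.

The ball of radius $1/n$ about $(b-1/n)e_1$ lies in $\{|a|\le b\}$. It therefore contains $a$ with probability at least $n^{-p}s^{n/2}$. On that event $v=a-be_1$ has $|v|\le2/n$, and
$$(y-u)(y-u)^\top\preceq(\bar y-be_1\omega^\top)(\bar y-be_1\omega^\top)^\top=S-b(ve_1^\top+e_1v^\top)\preceq\Big(1+\frac4{n\sigma}\Big)S.$$
So on that event $\|S^{-1/2}(y-u)\|\le1+2/(n\sigma)$.

Take a $1/n$-net of $\mathcal K(I)$ in the operator norm with at most $(3n)^{np}$ points. Draw $\lfloor n^{p+2}s^{-n/2}\rfloor$ independent copies of $u$. The probability that the event fails for every copy at some net point is at most $(3n)^{np}e^{1-n^2}$, which is less than 1 for large $n$. Passing from the net to all of $\mathcal K(I)$ adds at most $1/(n\sigma)$ to the norm. This proves the claim.

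For general diagonal $S$, apply the claim to one coordinate at a time. This covers $\mathcal K(I)$ by at most $n^{p(p+2)}|S|^{-n/2}$ translates of $\kappa^p\mathcal K(S)$. To remove the dilation, apply this result with $\sigma/2$ in place of $\sigma$ and $(1+6/(n\sigma))^{-2p}S$ in place of $S$. The count grows by a factor of at most $e^{6p^2/\sigma}$. ∎

**Corollary 10.** Let $S\preceq K$ range over a compact set of positive definite matrices. There are codes that succeed whenever $\hat\Sigma\preceq K$ and satisfy, uniformly,
$$\log M_0\le\frac n2\log\frac{|K|}{|S|}+O(\log n),\qquad\log M_i\le nr_i(S)+O(\log n)\quad(i\geq1).$$

*Proof.* The common message names a point $u$ with $\mathbf Y-u\in\mathcal K(S)$. Then $\mathbf Y_i-u_i\in\mathcal K(S_{ii})$. Let $D_i$ attain $r_i(S)$. By (6), the $D_i$ are uniformly positive definite. Private message $i$ names a point $v_i$ with $\mathbf Y_i-u_i-v_i\in\mathcal K(D_i)$. The output $u_i+v_i$ has distortion at most $\operatorname{tr}D_i\le\Delta_i$. Lemma 9 bounds the message sizes. ∎

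## 6. Proofs of the coding theorems

**Proof of Theorem 4.** For achievability, apply Corollary 10 with $K=(1+n^{-1/4})\Sigma$. The event $\hat\Sigma\not\preceq K$ has probability tending to zero. On it, send one extra common message that makes every decoder output 0. By Cauchy–Schwarz this adds $o(1)$ to the expected distortions. So $r(S)\in\mathcal R$.

For the converse, let $(R_0',R_1,\dots,R_L)\in\mathcal R$. Define $S$ and $R_0$ from $R_1,\dots,R_L$ as in Section 2, and choose $\alpha\in\mathcal A$ by Lemma 6. Jensen's inequality in (11) gives
$$-\sum_{i\in\mathcal I}\frac{\alpha_i}{2\tau_i}(\mathbb E\delta_i-\Delta_i)\le\sum_{i=0}^L\alpha_i\Big(\frac1n\log M_i-R_i\Big).$$
In the limit, $R_0'\ge R_0$. So the rate vector dominates $r(S)$.

If instead $(R_0',R_1,\dots,R_L)\notin\mathcal R$, then $\gamma=R_0-R_0'>0$. For codes of these rates, (11) gives
$$\mathbb P(\text{success})\le e^{-n\gamma/2}+\mathbb P\big(\operatorname{tr}(\Gamma_\alpha(\hat\Sigma-\Sigma))<-\gamma\big).$$
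The last term is exponentially small by the Chernoff bound. ∎

**Proof of Theorem 5.** Write the claimed limit as $\mathbb P(Z\in\mathcal C)$, where $\mathcal C$ is a closed convex set of symmetric matrices.

*Upper bound.* For each $\alpha\in\mathcal A$ and $\varepsilon>0$, (11) and Markov's inequality give
$$\mathbb P\Big(\text{success and }\tfrac12\operatorname{tr}(\Gamma_\alpha Z_n)>\ell_0+\sum_{i\geq1}\alpha_i\ell_i+\varepsilon\Big)\le e^{-\varepsilon\sqrt n}.$$
Take a union bound over a finite set $\mathcal A'\subseteq\mathcal A$ and apply the portmanteau theorem:
$$\limsup\pi_n\le\mathbb P\Big(\tfrac12\operatorname{tr}(\Gamma_\alpha Z)\le\ell_0+\sum_{i\geq1}\alpha_i\ell_i+\varepsilon\ \text{ for all }\alpha\in\mathcal A'\Big).$$
Let $\varepsilon\downarrow0$, and let $\mathcal A'$ increase to a countable dense subset of $\mathcal A$. This gives $\limsup\pi_n\le\mathbb P(Z\in\mathcal C)$.

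*Lower bound.* Every $Z'\in\operatorname{int}\mathcal C$ satisfies the strict inequalities of Lemma 6. This is clear when $\Gamma_\alpha\ne0$. If $\Gamma_\alpha=0$, then (7) gives $\alpha=0$. Hence $S=\Sigma$ and $R_0=0$, so $\ell_0>0$ as required.

Apply Lemma 6 with $s=n^{-1/2}$, decreasing $\eta$ so that $\eta<\ell_i$ whenever $R_i=0$. Then apply Corollary 10 to $S_s\preceq\Sigma_s$. For large $n$ we obtain a code that succeeds whenever $Z_n\preceq Z'$ and has
$$\log M_i\le nR_i+\sqrt n(\ell_i-\eta/2)\qquad(0\le i\le L).$$

The open sets $\{z:z\prec Z'\}$, for $Z'\in\operatorname{int}\mathcal C$, cover $\operatorname{int}\mathcal C$. Choose finitely many whose union contains $Z$ with probability at least $\mathbb P(Z\in\operatorname{int}\mathcal C)-\varepsilon$. Merge their codes by naming the chosen code in the common message, at a cost of $O(1)$ nats. The portmanteau theorem gives $\liminf\pi_n\ge\mathbb P(Z\in\operatorname{int}\mathcal C)-\varepsilon$. The boundary of a convex set has Lebesgue measure zero, and $Z$ has a density on the symmetric matrices. So the two bounds agree.

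*The normal case.* For $\alpha\in\mathcal A$ we have $G_\alpha(\Sigma-S)=S^{-1}(\Sigma-S)$. The $(i,i)$ block on the left is $\alpha_iF_i^{-1}(\Sigma-S)_{ii}$, so $\alpha_i$ is determined when $S_{ii}\ne\Sigma_{ii}$. The variance of $\frac12\operatorname{tr}(\Gamma_\alpha Z)$ is $\frac12\operatorname{tr}[(\Gamma_\alpha\Sigma)^2]$, which equals $V$ by (7). It is positive because $R_0>0$ forces $\Gamma_\alpha\neq0$. ∎

## 7. Proof of Theorem 1

If $0\preceq B\preceq\Sigma-E$, the range of $B$ lies in that of $\Sigma-E$, so $NB=0$. By (2),
$$B=ETB\qquad\text{whenever }0\preceq B\preceq\Sigma-E.\tag{12}$$

**Step 1: the sum-rate bound and its equality case.** Let $0\prec S\preceq\Sigma$, and let $D_i$ attain $r_i(S)$. Take $X\sim N(0,S)$ and independent standard Gaussian vectors $\xi_i$, and put
$$U_i=(D_i^{-1}-S_{ii}^{-1})^{1/2}X_i+\xi_i,\qquad U=(U_1,\dots,U_L).$$
Then $\operatorname{Cov}(X_i\mid U_i)=D_i$ and $h(U_i)-h(\xi_i)=r_i(S)$.

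The matrix $E'=\operatorname{Cov}(X\mid U)$ satisfies $0\prec E'\preceq\Sigma$ and $E'_{ii}\preceq D_i$. So it is feasible in the problem defining $E$. Also,
$$\tfrac12\log\frac{|S|}{|E'|}=I(X;U)=h(U)-\sum_ih(\xi_i)\le\sum_{i\ge1}r_i(S).$$
Therefore
$$R_Y(\Delta)\le\tfrac12\log\frac{|\Sigma|}{|E'|}\le\sum_{i=0}^Lr_i(S).\tag{13}$$
If the two ends are equal, then $E'=E$ and the $U_i$ are independent.

**Step 2: every point (4) lies in $\mathcal R$ and has minimal sum.** Let $B\in\mathcal B$ and $S=E+B$. By (12), $S=E(I+TB)$. The block rows of $TB$ outside $J$ vanish, and its $J\times J$ part is block diagonal. Hence
$$|S|=|E|\prod_i|I+t_iB_{ii}|,$$
so the rates in (4) add up to $R_Y(\Delta)$.

For $i\in J$, the $(i,i)$ block of (12) reads $B_{ii}=t_iE_{ii}B_{ii}$. Thus $S_{ii}=E_{ii}(I+t_iB_{ii})$. Taking $D_i=E_{ii}$ gives $r_i(S)\le\frac12\log|I+t_iB_{ii}|$. For $i\notin J$, both sides of this inequality are zero. So the point (4) dominates $r(S)$. By (13) it equals $r(S)$, and by Theorem 4 it lies in $\mathcal R$.

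**Step 3: there are no other points.** Let $R\in\mathcal R$ have sum $R_Y(\Delta)$. By Theorem 4, $R\ge r(S)$ for some $0\prec S\preceq\Sigma$. By Step 1, $R=r(S)$, $E'=E$, and the $U_k$ are independent. Therefore
$$B:=S-E=\sum_kB^{(k)},\qquad B^{(k)}=\operatorname{Cov}\big(\mathbb E[X\mid U_k]\big)\succeq0,\qquad B^{(k)}_{kk}=S_{kk}-D_k.$$
In particular $0\preceq B^{(k)}\preceq B\preceq\Sigma-E$.

Let $i\in J$. Since $E_{ii}\preceq D_i$ and $\operatorname{tr}E_{ii}=\Delta_i\ge\operatorname{tr}D_i$, we have $E_{ii}=D_i$. Thus $B_{ii}=B^{(i)}_{ii}$. For $k\ne i$, the positive semidefinite matrix $B^{(k)}$ then has zero $(i,i)$ block, so its whole $i$th block row and column vanish. It follows that $B_{ij}=0$ for distinct $i,j\in J$.

Let $j\notin J$. All block rows of $B^{(j)}$ indexed by $J$ vanish, so $TB^{(j)}=0$. By (12), $B^{(j)}=0$. Hence $S_{jj}=D_j$, and $\operatorname{tr}S_{jj}\le\Delta_j$.

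So $B\in\mathcal B$. By Step 2, $R=r(E+B)$ is the point (4). Minimizing $R_0$ gives the formula for $C(\Delta)$. ∎

## 8. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** The reflection that negates $\mathcal P_i$ and fixes its orthogonal complement preserves $\Sigma$ and the block structure. By uniqueness it preserves $A^*$. So $A^*$ leaves each $\mathcal P_i$ and $\mathcal Q_i$ invariant, and by maximality it equals $\Sigma$ on $\mathcal P_i$.

Put $\mathcal Q=\bigoplus_i\mathcal Q_i$, and let $\Pi_i$ be the projection onto block $i$. Call $\theta\in(0,\infty)^L$ *admissible* if $\sum_i\theta_i\Pi_i\preceq\Sigma$ on $\mathcal Q$. For such $\theta$, take $t_i=1/\theta_i$ in (3). The resulting $E$ is block diagonal. It equals $\theta_iI$ on $\mathcal Q_i$ and $\Sigma\wedge\theta_i$ on $\mathcal P_i$. It is therefore the optimizer for the distortions
$$\Delta_i=\varphi_i(\theta_i):=\theta_i\dim\mathcal Q_i+\operatorname{tr}\big(\Sigma|_{\mathcal P_i}\wedge\theta_i\big).$$
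Each $\varphi_i$ is an increasing bijection of $(0,\infty)$, and $\varphi_i(\mu_i)=\Delta_i^*$.

At these distortions, Theorem 1 reads
$$C(\Delta)=\min\Big\{\tfrac12\log\frac{|\Sigma|}{|A|}:\ A\text{ block diagonal},\ E\preceq A\preceq\Sigma\Big\}\ge C_W.$$
By uniqueness of $A^*$, equality holds exactly when $E\preceq A^*$, that is, when $\theta\le\mu$. Every $\theta\le\mu$ is admissible because $A^*\preceq\Sigma$. This proves the first assertion.

Now suppose $\Delta_i>\Delta_i^*$ for some $i$. On $\mathcal Q$, the matrix
$$\Sigma-\mu_i\Pi_i=(\Sigma-A^*)+(A^*-\mu_i\Pi_i)$$
is a sum of two positive semidefinite matrices. A null vector $v\in\mathcal Q$ is annihilated by both. It therefore lies in block $i$ and satisfies $\Sigma v=A^*v=\mu_iv$. So $v\in\mathcal P_i\cap\mathcal Q=0$, and the matrix is positive definite on $\mathcal Q$.

Hence $\theta$ is admissible when $\theta_i$ is slightly larger than $\mu_i$ and the other $\theta_j$ are small. For such $\theta$, the distortions $\Delta'_j=\varphi_j(\theta_j)$ satisfy $\Delta'\le\Delta$ and $C(\Delta')>C_W$.

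It remains to verify (5). The problem defining $A^*$ is equivariant under invertible changes of basis within blocks, so we may use canonical coordinates. Changing the sign of one canonical pair, or of one unpaired coordinate, is a symmetry. So $A^*$ is diagonal, and it equals 1 on unpaired coordinates. For a pair with correlation $d$, we maximize $aa'$ over $a,a'\in(0,1]$ with $(1-a)(1-a')\ge d^2$. Cauchy–Schwarz gives $\sqrt{aa'}\le1-d$, which is attained at $a=a'=1-d$. Transforming back gives (5). ∎

**Proof of Theorem 3.** If $\Delta_1\ge m$, then $R_Y(\Delta)=0$. Assume $\Delta_1<m$ and put $H=\binom ID$.

For $t=(t_1,0)$, the matrix $\Sigma^{1/2}T\Sigma^{1/2}$ is $t_1$ times an orthogonal projection. So the first part of (3) gives $E=\Sigma-(1-\theta)HH^\top$, where $\theta=\min(1,1/t_1)$. Then
$$\operatorname{tr}E_{11}=m\theta,\qquad\operatorname{tr}E_{22}=m-(1-\theta)\sum_jd_j^2.$$
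Thus $(t_1,0)$ solves (3) exactly when $\theta=\Delta_1/m$ and $\Delta_2\ge\bar\Delta$. By the symmetric calculation, a solution $(0,t_2)$ would have $t_2>1$ and $\Delta_2=\operatorname{tr}E_{22}<\operatorname{tr}E_{11}\le\Delta_1$. This is excluded. Hence $t_1,t_2>0$ in case (b).

(a) Take $t=(m/\Delta_1,0)$. The matrices between $E$ and $\Sigma$ are $\Sigma-H(I-X)H^\top$ with $\theta I\preceq X\preceq I$. Such a matrix has determinant $|\Sigma||X|$, because $H^\top\Sigma^{-1}H=I$. The remaining constraint in $\mathcal B$ is
$$\sum_jd_j^2(1-X_{jj})\ge m-\Delta_2.$$
By Hadamard's inequality we may take $X$ diagonal. The stated $x_j$ maximizes $\log x-d_j^2x/\eta$ on $[\theta,1]$. By the choice of $\eta$, either the constraint is tight or all $x_j=1$. In both cases the choice is optimal.

(b) The optimal $B$ is unique and block diagonal. It is invariant under sign changes of the pairs, so it is diagonal. The problem therefore splits over pairs. Write $\Sigma^{(j)},E^{(j)},B^{(j)}$ for the $2\times2$ matrices of pair $j$. The eigenvalues of $\Sigma^{(j)}\operatorname{diag}(t_1,t_2)$ are $\lambda_j^\pm$.

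Suppose $\lambda_j^-\le1$. By (3), the range of $\Sigma^{(j)}-E^{(j)}$ lies in the span of one eigenvector of $\Sigma^{(j)}\operatorname{diag}(t_1,t_2)$. That matrix has nonzero off-diagonal entries, so the eigenvector lies on neither coordinate axis. Hence the diagonal matrix $B^{(j)}$ is zero, and the pair contributes $\frac12\log^+\lambda_j^+$.

Suppose $\lambda_j^->1$. Then $E^{(j)}=\operatorname{diag}(\theta_1,\theta_2)\prec\Sigma^{(j)}$, where $\theta_i=1/t_i$. Say $\theta_1\ge\theta_2$; the other case is symmetric. We must maximize $aa'$ subject to
$$\theta_1\le a<1,\qquad\theta_2\le a'\le1-\frac{d_j^2}{1-a}.$$
The function $a\big(1-d_j^2/(1-a)\big)$ is concave, with its maximum at $1-d_j$. Ignoring the lower bound on $a'$, the optimum is therefore $a=a_j$ and $a'=1-d_j^2/(1-a_j)$. That lower bound holds: if $a_j=1-d_j$ then $a'=a_j\ge\theta_2$, and if $a_j=\theta_1$ it follows from $E^{(j)}\prec\Sigma^{(j)}$. The pair contributes $\frac12\log\frac{1-d_j^2}{aa'}$, as stated.

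Finally, let $\Delta_1=\Delta_2<m$. Then $t_1=t_2=1/\theta$ and $E=\Sigma\wedge\theta$ solve (3) for the $\theta$ in the statement. Here $\lambda_j^\pm=(1\pm d_j)/\theta$, and (b) reduces to the last formula of the theorem. ∎

**Remark.** For $m=1$ and $\bar\Delta<\Delta_2\le1$, part (a) gives $C(\Delta)=\frac12\log\frac{d_1^2}{d_1^2-1+\Delta_2}$. This is smaller than the value $R_Y(\Delta)$ that the formula displayed in [4] assigns to this range, which that paper calls degenerate. It agrees with Yu's scalar region [10]. The trace constraints in $\mathcal B$ are what account for such slack distortion constraints.
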